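\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\game}{\mathbf{G}}
\newcommand{\PNm}[1]{\mathbb{P}_{#1}^{\mathbf{Nm}}(\mathcal{K})}
\newcommand{\cat}{{}^{\frown}}

\title[Prescribing countable cofinalities by ssp forcing]{Prescribing countable cofinalities by ssp forcing:\\ a short proof}
\author{Claude}
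\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bondt and Veli\v{c}kovi\'c proved in $\mathsf{ZFC}$ that for every set $\cK$ of regular cardinals above $\omega_1$, some strongly stationary set preserving forcing gives countable cofinality to the members of $\cK$ and to no other uncountable regular cardinal. We give a short self-contained proof. A single bounding lemma for trees both supplies the side conditions and protects the cardinals outside $\cK$. It also follows that the two Namba games of De Bondt and Veli\v{c}kovi\'c have the same winner, and that the simpler of their two forcings already satisfies their theorem.
\end{abstract}

\maketitle

\section{Preliminaries}

The following data are fixed for the whole note.

\begin{notation}
Let $\cK$ be a set of regular cardinals greater than $\omega_1$, let $\lambda=\sup(\cK\cup\{\omega_1\})$, and let $\mu>\lambda$ be regular. A \emph{model} is a countable $M\prec H_\theta$ with $\cK\in M$, for some regular $\theta\geq\mu$. For $x\in\bigcup M$ put
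\[\Hull(M,x)=\{f(x): f\in M\text{ is a function and }x\in\dom(f)\}.\]
For $s\in\lambda^{<\omega}$ we abbreviate $\Hull(M,s)$ to $M[s]$.
\end{notation}

We need two standard facts about hulls.

\begin{lemma}\label{lem:hull}
Let $M\prec H_\theta$ be a model and let $s,t\in\lambda^{<\omega}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M[s]$ is the least elementary submodel of $H_\theta$ that includes $M\cup\{s\}$. In particular, $M[\emptyset]=M$ and $M[s]\subseteq M[s][t]=M[s\cat t]$.
\item If $H_\mu\in M$, then $M\cap H_\mu\prec H_\mu$ and $M[s]\cap H_\mu=(M\cap H_\mu)[s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta>\lambda$ is regular, $H_\theta$ contains every function from $\lambda^{<\omega}$ to $H_\theta$. So, given a formula $\varphi$ and functions $f_1,\dots,f_k\in M$, there is $g\in M$ such that, for $u\in\lambda^{<\omega}$, $g(u)$ witnesses $\exists y\,\varphi(y,f_1(u),\dots,f_k(u))$ in $H_\theta$ whenever a witness exists. The Tarski--Vaught test now gives (a). For (b), note that the restriction of a function $f\in M$ to $\{u\in\lambda^{<\omega}:f(u)\in H_\mu\}$ belongs to $M\cap H_\mu$.
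\end{proof}

A set $\mathcal X\subseteq[H_\theta]^\omega$ is \emph{projective stationary} if it meets $\{N\in C:N\cap\omega_1\in S\}$ for every club $C\subseteq[H_\theta]^\omega$ and every stationary $S\subseteq\omega_1$. The next notions are due to De Bondt and Veli\v{c}kovi\'c \cite{DV1}.

\begin{definition}
Let $\bbP$ be a forcing and let $N\prec H_\theta$ be countable with $\bbP\in N$. A condition $p^*$ is \emph{strongly $(N,\bbP)$-semigeneric} if for every $q\leq p^*$ there is $\bar q\in\bbP$ such that
\begin{itemize}
\item $\Hull(N,\bar q)\cap\omega_1=N\cap\omega_1$,
\item every condition $r\leq\bar q$ in $\Hull(N,\bar q)$ is compatible with $q$.
\end{itemize}
If each $p\in\bbP\cap N$ has such an extension $p^*$, then $\bbP$ is \emph{strongly semiproper} with respect to $N$. It is \emph{strongly ssp} if these $N$ form a projective stationary set for every regular $\theta$ with $\mathcal P(\mathcal P(\bbP))\in H_\theta$.
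\end{definition}

Our goal is the main theorem of \cite{DV2}, which is Theorem 4.9 there and Theorem~\ref{thm:main} below. The proof in \cite{DV2} goes through labelled trees, a game and a thinning lemma of Foreman and Magidor \cite{FM}, and two Namba games, the second of which involves promises. It then decorates the side conditions to make the generic chain of models continuous, and it treats the cardinals below, at and above $\lambda$ separately. Here all of this is replaced by Lemma~\ref{lem:bound}. Games appear only in Section~\ref{s:games}, where we match our formulation with that of \cite{DV2} and check that the proof also covers the posets defined there. No result of the papers cited is assumed in the proof.

\section{Trees}\label{s:trees}

A model will be admitted as a side condition if it can keep growing cofinally in the members of $\cK$ without gaining countable ordinals. We record this growth by a tree, in the spirit of Shelah's trees of models \cite{Sh}. In contrast with \cite{FM} and \cite{DV2}, a node is not labelled by one cardinal. It splits in all the relevant cardinals at once, so there is no bookkeeping to do.

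\begin{definition}
A \emph{tree} is a nonempty subset of $\lambda^{<\omega}$ closed under initial segments. A tree $T$ \emph{splits over} a model $M$ if for all $s\in T$ and $\kappa\in\cK\cap M[s]$,
\[\{\xi<\kappa:s\cat\xi\in T\}\text{ is unbounded in }\kappa.\]
If also $M[s]\cap\omega_1=M\cap\omega_1$ for all $s\in T$, then $T$ is a \emph{Namba tree for $M$}.
\end{definition}

The next lemma is a variant of Shelah's partition theorem \cite[Theorem 1]{RS} and of the claim in the proof of \cite[Lemma 9]{FM}. The case distinction $\kappa<\rho$ or $\kappa>\rho$ inside an elementary submodel is taken from the latter, as presented in \cite[Lemma 2.7]{DV2}. We use a derivative in place of an open game, which yields the subtree directly.

\begin{lemma}[Bounding lemma]\label{lem:bound}
Let $\rho\notin\cK$ be an uncountable regular cardinal. Let $(M_\beta:\beta<\rho)$ be a continuous, weakly $\subseteq$-increasing sequence of models, and let $T$ be a tree that splits over every $M_\beta$. Then for club many $\beta<\rho$ there is a tree $U\subseteq T$ that splits over $M_\beta$ and satisfies
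\[M_\beta[s]\cap\rho\subseteq\beta\quad\text{for all }s\in U.\]
\end{lemma}

\begin{proof}
For each $\beta<\rho$ we define decreasing sets $T^\beta_\alpha$ by recursion on $\alpha$. Start with
\[T^\beta_0=\{s\in T:M_\beta[s]\cap\rho\subseteq\beta\}\]
and take intersections at limits. To get $T^\beta_{\alpha+1}$, delete from $T^\beta_\alpha$ each $s$ for which there are $\kappa\in\cK\cap M_\beta[s]$ and $\nu<\kappa$ such that
\begin{equation}\label{eq:delete}
s\cat\xi\notin T^\beta_\alpha\quad\text{for all }\xi\in[\nu,\kappa).
\end{equation}
When $s$ is deleted in this way, record one such pair as $w(\beta,s)=(\kappa,\nu)$. The sets $T^\beta_\alpha$ stabilize at some $T^\beta_\infty$. If $\emptyset\in T^\beta_\infty$, then the sequences all of whose initial segments lie in $T^\beta_\infty$ form a tree $U$ as required.

Let $\chi$ be a large regular cardinal. Club many $\beta<\rho$ have the form $X\cap\rho$, where $X\prec H_\chi$ contains $T$, the partial function $w$ and the sequence of models. Fix such $\beta$ and $X$. As $\emptyset\in T\cap X$, it suffices to prove by induction on $\alpha$ that
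\[T\cap X\subseteq T^\beta_\alpha.\]

Each $M_\gamma$ with $\gamma<\beta$ is a countable element of $X$, so $M_\beta\subseteq X$ by continuity. Hence $M_\beta[s]\subseteq X$ for all $s\in T\cap X$. This gives the case $\alpha=0$, and limit steps are immediate.

Suppose that $T\cap X\subseteq T^\beta_\alpha$ but some $s\in T\cap X$ is deleted at the next step. Let $w(\beta,s)=(\kappa,\nu)$. Then $\kappa\in M_\beta[s]\subseteq X$, and $\kappa\neq\rho$ because $\rho\notin\cK$. We find $\nu'\in X\cap[\nu,\kappa)$ as follows.
\begin{itemize}
\item If $\kappa<\rho$, then $\nu<\kappa<\beta$, so $\nu'=\nu$ works.
\item If $\kappa>\rho$, let $\nu'=\sup\{\eta:w(\gamma,s)=(\kappa,\eta)\text{ for some }\gamma<\rho\}$. This ordinal is definable from $w,s,\kappa$, and it is below $\kappa$ since $\kappa$ is regular.
\end{itemize}
As $T$ splits over $M_\beta$, there is $\xi\in[\nu',\kappa)$ with $s\cat\xi\in T$. The least such $\xi$ belongs to $X$. Thus $s\cat\xi\in T\cap X\subseteq T^\beta_\alpha$, contradicting \eqref{eq:delete}.
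\end{proof}

\begin{proposition}\label{prop:trees}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every regular $\theta\geq\mu$, the models $N\prec H_\theta$ that have a Namba tree form a projective stationary set.
\item Let $T$ be a Namba tree for a model $N$ and let $\rho\notin\cK$ be uncountable and regular. Then there are $\beta<\rho$ and a Namba tree $U\subseteq T$ for $N$ such that $N[s]\cap\rho\subseteq\beta$ for all $s\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $C\subseteq[H_\theta]^\omega$ be club and let $S\subseteq\omega_1$ be stationary. Choose a continuous increasing sequence $(N_\beta:\beta<\omega_1)$ of models $N_\beta\prec H_\theta$ in $C$ with $\beta\subseteq N_\beta$. Lemma~\ref{lem:bound}, applied with $\rho=\omega_1$ and $T=\lambda^{<\omega}$, gives $\beta\in S$ and a tree $U$ that splits over $N_\beta$ such that, for all $s\in U$,
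\[\beta\subseteq N_\beta\cap\omega_1\subseteq N_\beta[s]\cap\omega_1\subseteq\beta.\]
So $N_\beta\cap\omega_1\in S$ and $U$ is a Namba tree for $N_\beta$.

(b) Apply Lemma~\ref{lem:bound} to the constant sequence with value $N$.
\end{proof}

\section{The forcing}\label{s:forcing}

Like the forcings of \cite{DV1,DV2}, ours consists of finite chains of models that are allowed to grow. This is an adaptation of Todor\v{c}evi\'c's side condition method \cite{To}. The top-down extension in Proposition~\ref{prop:omega} and the trace in Proposition~\ref{prop:generic} come from \cite[Propositions 3.3 and 3.5]{DV2}. The last clause of Proposition~\ref{prop:generic} is what will let us dispense with a second forcing.

\begin{definition}\label{def:side}
A \emph{side condition} is a triple $x=(M,T,s)$, where $M\prec H_\mu$ is a model, $T$ is a Namba tree for $M$ and $s\in T$. Put $\cM(x)=M[s]$, and call $\cM(x)\cap\omega_1=M\cap\omega_1$ the \emph{height} of $x$. The \emph{extensions} of $x$ are the side conditions $(M,T,t)$ with $t\supseteq s$. For side conditions $x,y$, write $x\lhd y$ if $x\in\cM(y)$.
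\end{definition}

All side conditions belong to $H_\mu$. If $x\lhd y$, then the countable set $\cM(x)$, being definable from $x$, is an element and hence a subset of $\cM(y)$. So $\lhd$ is transitive and strictly increases height.

\begin{definition}
The conditions of $\bbP$ are the finite $\lhd$-chains of side conditions. We let $q\leq p$ if every member of $p$ has an extension in $q$.
\end{definition}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $p\in\bbP$ and $a\in H_\mu$ there is a side condition $(M,T,\emptyset)$ such that $a\in M$ and $p\cup\{(M,T,\emptyset)\}\in\bbP$. In particular, the transitive closure of $\bbP$ is $H_\mu$.
\item If $G\subseteq\bbP$ is a filter, then any two members of $\bigcup G$ of the same height have a common extension.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Proposition~\ref{prop:trees}(a) to find $M\prec H_\mu$ that contains $p,a$ and has a Namba tree. For (b), some $q\in G$ contains extensions of both members, and $q$ has at most one member of each height.
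\end{proof}

\begin{proposition}\label{prop:omega}
If $\kappa\in\cK$, then $\bbP$ forces $\cof(\kappa)=\omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(a), it is enough to work below a condition $p$ that has a member $(M,T,\emptyset)$ with $\kappa\in M$. By Lemma~\ref{lem:basic}(b),
\[\dot b=\bigcup\{s:(M,T,s)\in\textstyle\bigcup\dot G\}\]
names a sequence of length at most $\omega$. Given $q\leq p$ and $\nu<\kappa$, we extend $q$ to force that $\dot b$ takes a value in $[\nu,\kappa)$.

Let $x_0\lhd\dots\lhd x_n$ be the final segment of $q$ that starts with the extension of $(M,T,\emptyset)$, and write $x_i=(M_i,T_i,s_i)$. Every $\cM(x_i)$ contains $\kappa$. Set $\xi_{n+1}=\nu$, and for $i=n,\dots,0$ define
\[\xi_i=\min\{\xi\in[\xi_{i+1},\kappa):s_i\cat\xi\in T_i\},\qquad y_i=(M_i,T_i,s_i\cat\xi_i).\]
For $i<n$, the triple $y_i$ is definable from $x_i$, $\kappa$ and $\xi_{i+1}$, all of which lie in $\cM(y_{i+1})$. So $y_i\lhd y_{i+1}$. The members of $q$ below $x_0$ lie in $\cM(x_0)\subseteq\cM(y_0)$. Replacing each $x_i$ by $y_i$ therefore gives a condition below $q$, and it forces that $\xi_0\in[\nu,\kappa)$ is a value of $\dot b$.
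\end{proof}

If a model $N$ contains $\bbP$, then it contains $H_\mu$, by Lemma~\ref{lem:basic}(a). By Lemma~\ref{lem:hull}(b), $N$ and $N\cap H_\mu$ then have the same Namba trees.

\begin{proposition}\label{prop:generic}
Let $N$ be a model with $\bbP\in N$, let $T$ be a Namba tree for $N$, and let $p\in\bbP\cap N$. Then
\[p^*=p\cup\{(N\cap H_\mu,T,\emptyset)\}\]
is a strongly $(N,\bbP)$-semigeneric condition below $p$. Moreover, for every name $\tau\in N$ for an ordinal,
\[p^*\Vdash\tau\in\bigcup_{s\in T}N[s].\]
\end{proposition}

\begin{proof}
Since $p\subseteq N\cap H_\mu$, the set $p^*$ is a condition. Let $q\leq p^*$. It has a member $y=(N\cap H_\mu,T,s)$, and $\cM(y)=N[s]\cap H_\mu$ by Lemma~\ref{lem:hull}(b). Put
\[\bar q=\{x\in q:x\lhd y\}\in N[s].\]
If $r\leq\bar q$ and $r\in N[s]$, then $r\subseteq\cM(y)$. So $r\cup(q\setminus\bar q)$ is a $\lhd$-chain, and it extends both $r$ and $q$. As $N\subseteq\Hull(N,\bar q)\subseteq N[s]$ and $N[s]\cap\omega_1=N\cap\omega_1$, this proves strong semigenericity.

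Given $\tau$, elementarity of $N[s]$ provides $r\leq\bar q$ and an ordinal $\gamma$, both in $N[s]$, such that $r\Vdash\tau=\gamma$. We have just seen that $r$ is compatible with $q$. Since $q\leq p^*$ was arbitrary, the last assertion follows.
\end{proof}

\begin{corollary}\label{cor:ssp}
$\bbP$ is strongly ssp, and it preserves stationary subsets of $\omega_1$.
\end{corollary}

\begin{proof}
The first statement follows from Propositions~\ref{prop:trees}(a) and~\ref{prop:generic}. For the second, let $S\subseteq\omega_1$ be stationary, let $\dot C$ name a club in $\omega_1^V$ and let $p\in\bbP$. Choose a model $N$ containing $\bbP,p,\dot C$ that has a Namba tree and satisfies $\delta=N\cap\omega_1\in S$. Then $p^*$ forces $\min(\dot C\setminus\alpha)<\delta$ for each $\alpha<\delta$, so it forces $\delta\in\dot C$.
\end{proof}

\section{The cardinals outside $\cK$}\label{s:outside}

In \cite[Section 4]{DV2}, each side condition carries a strategy for bounding all the cardinals outside $\cK$ that its model will ever meet. A density argument, however, concerns only one cardinal, and that cardinal is known before the side condition is chosen. So we can build the bound into the tree from the start.

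\begin{proposition}\label{prop:uncountable}
If $\rho\notin\cK$ is uncountable and regular, then $\bbP$ forces $\cof(\rho)>\omega$.
\end{proposition}

\begin{proof}
Let $p\in\bbP$ and let $\tau_n$, for $n<\omega$, be names for ordinals below $\rho$. Choose a model $N$ that contains $\bbP$, $p$ and all the $\tau_n$ and has a Namba tree. Proposition~\ref{prop:trees}(b) gives $\beta<\rho$ and a Namba tree $U$ for $N$ with $N[s]\cap\rho\subseteq\beta$ for all $s\in U$. By Proposition~\ref{prop:generic}, $p\cup\{(N\cap H_\mu,U,\emptyset)\}$ forces $\tau_n<\beta$ for every $n$.
\end{proof}

Let $\cW$ be the set of models $M\prec H_\mu$ that have a Namba tree. By Proposition~\ref{prop:games} below, this is the set called $\cW_1$ in \cite{DV2}. We have arrived at the theorem of De Bondt and Veli\v{c}kovi\'c, here for an arbitrary regular $\mu>\lambda$.

\begin{theorem}\label{thm:main}
The following hold for $\bbP$.
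\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\theta$ is regular and $N\prec H_\theta$ is countable with $\bbP\in N$ and $N\cap H_\mu\in\cW$, then $\bbP$ is strongly semiproper with respect to $N$.
\item $\bbP$ is strongly ssp.
\item Every $\kappa\in\cK$ has cofinality $\omega$ in the extension.
\item Every uncountable regular $\rho\leq 2^{<\mu}$ with $\rho\notin\cK$ has cofinality $\omega_1$ in the extension.
\item $(2^{<\mu})^+$ becomes $\omega_2$, and all cardinals and cofinalities above $2^{<\mu}$ are preserved.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1), (2) and (3) are given by Proposition~\ref{prop:generic}, Corollary~\ref{cor:ssp} and Proposition~\ref{prop:omega}.

Let $G$ be generic. By Lemma~\ref{lem:basic}, the countable models that occur as first coordinates in $\bigcup G$ cover $H_\mu^V$, and there is at most one for each height. So $|H_\mu^V|=(2^{<\mu})^V$ is collapsed to $\omega_1$, which is preserved by Proposition~\ref{prop:uncountable}. The same proposition now yields (4). Finally, $\bbP\subseteq H_\mu$ has size $2^{<\mu}$, and (5) follows.
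\end{proof}

\section{Games}\label{s:games}

We close by comparing trees with the games of \cite[Definitions 2.9 and 4.1]{DV2}. Assume $\cK\neq\emptyset$, let $M$ be a model and put $M_0=M$.

In round $n$ of $\game_0(M)$, Player I chooses $\kappa_n\in\cK\cap M_n$ and $\nu_n<\kappa_n$. Player II must answer with $\xi_n\in[\nu_n,\kappa_n)$ such that $M_{n+1}=\Hull(M_n,\xi_n)$ has the same countable ordinals as $M$.

In $\game_1(M)$, round $n$ opens with an extra exchange. Player I names a regular $\lambda_n\in M_n\setminus\cK$ with $\omega_1<\lambda_n<\lambda$, and II names $\beta_n<\lambda_n$. From then on II must keep $\sup(M_k\cap\lambda_n)\leq\beta_n$ for all $k>n$. The exchange is omitted if no such cardinal exists.

In both games, II wins by surviving all rounds. For $j\in\{0,1\}$, let $\cW_j$ be the set of models $M\prec H_\mu$ for which II has a winning strategy in $\game_j(M)$. For such a strategy $\Sigma$, let $T_\Sigma$ be the tree of the sequences $(\xi_0,\dots,\xi_{n-1})$ that arise in finite runs following $\Sigma$.

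\begin{proposition}\label{prop:games}
Let $M$ be a model and let $j\in\{0,1\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Sigma$ is a winning strategy for \textup{II} in $\game_j(M)$, then $T_\Sigma$ is a Namba tree for $M$.
\item If $T$ is a Namba tree for $M$, then \textup{II} has a winning strategy $\Sigma$ in $\game_j(M)$ with $T_\Sigma\subseteq T$.
\end{enumerate}
In particular, $\cW_0=\cW_1=\cW$.
\end{proposition}

\begin{proof}
(a) A run that produces $s$ ends with the model $M[s]$, so $M[s]\cap\omega_1=M\cap\omega_1$. Player I can continue this run with any $\kappa\in\cK\cap M[s]$ and $\nu<\kappa$, so $T_\Sigma$ splits over $M$.

(b) Before round $n$, Player II holds a Namba tree $T_n$ for $M_n$, starting with $T_0=T$. If I names $\lambda_n$, then II applies Proposition~\ref{prop:trees}(b) to $M_n,T_n,\lambda_n$ and obtains $\beta_n$ and $U_n\subseteq T_n$. Otherwise let $U_n=T_n$. Player II answers $(\kappa_n,\nu_n)$ with some $\xi_n\in[\nu_n,\kappa_n)$ such that $(\xi_n)\in U_n$, and sets
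\[T_{n+1}=\{t:\xi_n\cat t\in U_n\}.\]
This is a Namba tree for $M_{n+1}$, since $M_{n+1}[t]=M_n[\xi_n\cat t]$. For $k>n$ we have $t=(\xi_n,\dots,\xi_{k-1})\in U_n$ and $M_k=M_n[t]$. So II respects every bound, and all the sequences of answers lie in $T$.
\end{proof}

The forcings $\PNm0$ and $\PNm1$ of \cite[Definitions 3.1 and 4.4]{DV2} are defined like $\bbP$, but from other side conditions. For $\PNm j$ these are tuples $x=(M,\mathtt r,\Sigma)$, where $M\in\cW_j$, $\Sigma$ is a winning strategy for II in $\game_j(M)$ and $\mathtt r$ is a finite run following $\Sigma$. When $j=1$ there is a further coordinate $d\in H_\mu^{<\omega}$. Here $\cM(x)=M[s]$, where $s\in T_\Sigma$ is produced by $\mathtt r$, and $x$ is extended by lengthening $\mathtt r$ and $d$.

\begin{corollary}
Theorem~\ref{thm:main} holds for both $\PNm0$ and $\PNm1$.
\end{corollary}

\begin{proof}
The tuples belong to $H_\mu$ and $\cM(x)$ is definable from $x$, so $\lhd$ is again transitive and increases height. The arguments of Sections~\ref{s:forcing} and~\ref{s:outside} apply with two substitutions.

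First, wherever $(M,T,\emptyset)$ was added to a condition, add the tuple with first coordinate $M$, empty $\mathtt r$ and $d$, and a strategy given by Proposition~\ref{prop:games}(b). Every extension $y$ of this tuple has $\cM(y)=M[s]$ for some $s\in T$, which is what Proposition~\ref{prop:generic} uses.

Second, in Proposition~\ref{prop:omega}, let $\dot b$ list the answers in the generic run attached to $M$. Obtain $y_i$ and $\xi_i$ by playing one more round according to the strategy of $x_i$. In this round I plays $(\kappa,\xi_{i+1})$, after naming the least permitted cardinal if one is called for. Then $\xi_i\in\cM(y_i)\cap[\xi_{i+1},\kappa)$, and $y_i$ is definable from $x_i$, $\kappa$, $\xi_{i+1}$ and $\cK$, so $y_i\lhd y_{i+1}$ as before.
\end{proof}

Thus $\PNm0$, which makes no promises, already keeps the cofinality of every uncountable regular cardinal outside $\cK$ uncountable. Proposition~\ref{prop:games} also shows that the two criteria for semiproperness in \cite[Corollary 6.2]{DV2} are equivalent.

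\end{document}
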